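\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\underline{\operatorname{Aut}}^0_{X/B}}

\title{Cohomology of Tate-Shafarevich twists by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bai proved that twisting a projective Lagrangian fibration by a torsion Tate-Shafarevich class changes neither the rational Hodge structures nor the Hodge-Riemann pairing of the total space.
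We give an elementary proof: the differential forms fixed by the gluing maps live on both manifolds, and a finite average shows that they compute the cohomology of both.
The resulting isomorphism also respects cup products and Chern classes.
No perverse sheaves or Hodge modules are needed.

Independently of this, we compare the Hodge structures of arbitrary projective twists without the decomposition theorem, and shorten Bai's proof of Sacc\`a's conjecture for fibrations with $C^\infty$-sections.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Varieties are complex, and open sets are Euclidean unless we call them Zariski open.
The base $B$ of a fibration is a normal projective variety.

\subsection{Sacc\`a's conjecture}
Cut a fibration $\pi:X\to B$ into pieces along an open cover of $B$, and reassemble the pieces using flows of vertical vector fields.
The outcome is a \emph{Tate-Shafarevich twist} $\pi^\phi:X^\phi\to B$; the definition is recalled in \S\ref{ss:rec}.
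When $X$ is an irreducible hyper-K\"ahler variety, one does not expect this operation to produce new deformation types.

\begin{conjecture}[Sacc\`a \cite{sacca}, as generalized in \cite{bai}]\label{conj}
If a projective Lagrangian fibration is a Tate-Shafarevich twist of another, then the two total spaces have the same deformation type.
\end{conjecture}

Bai \cite{bai} supported this conjecture by comparing the cohomology of the two spaces.
Our purpose is to give a simpler proof of the main result of that paper, Theorem \ref{main} below.

\subsection{Cohomology groups}
The coarsest comparison holds for all projective twists.

\begin{theorem}[{\cite[Theorem 1.1]{bai}}]\label{groups}
Let $X^\phi\to B$ be a Tate-Shafarevich twist of a fibration $X\to B$, with $X$ and $X^\phi$ projective.
For every $k$, the $\mathbb Q$-Hodge structures $H^k(X;\mathbb Q)$ and $H^k(X^\phi;\mathbb Q)$ are isomorphic.
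\end{theorem}

Bai deduces this from the decomposition theorem and an isomorphism of mixed Hodge modules \cite[Theorem 1.2]{bai}.
In \S\ref{ss:strata} we bypass both by stratifying the base.
The proof of the main theorem does not use that subsection.

\subsection{Lagrangian fibrations}
The \emph{Hodge-Riemann form} of an ample class $\omega$ is
\[\langle\alpha,\beta\rangle_\omega=\int(1+\omega+\omega^2+\cdots)\smile\alpha\smile\beta.\]

\begin{theorem}\label{main}
Let $\pi:X\to B$ be a projective Lagrangian fibration and let $\phi\in\Sha_{X/B}$ be a torsion class.
Then $X^\phi$ is a projective irreducible hyper-K\"ahler manifold, and there is an isomorphism of graded rings
\[\Phi:H^\ast(X;\mathbb Q)\to H^\ast(X^\phi;\mathbb Q)\]
which respects Hodge structures, integration and Chern classes, and which sends some ample class $\omega$ to an ample class $\omega^\phi$.
In particular,
\[\langle\Phi\alpha,\Phi\beta\rangle_{\omega^\phi}=\langle\alpha,\beta\rangle_\omega\quad\text{for all }\alpha,\beta\in H^\ast(X;\mathbb Q).\]
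\end{theorem}

This contains \cite[Theorem 1.3]{bai}, which under the same hypotheses gives an isomorphism of graded vector spaces respecting the Hodge structures and the Hodge-Riemann forms.
It has the same consequence for the Beauville-Bogomolov-Fujiki (BBF) forms.

\begin{corollary}[{\cite[Corollary 1.5]{bai}}]\label{bbf}
The rational BBF lattices of $X$ and $X^\phi$ are Hodge-similar.
\end{corollary}

The proof in \cite{bai} takes place on the associated graded of the perverse filtration.
It uses the decomposition theorem for Hodge modules, Deligne's canonical splittings and Abasheva's gluing of line bundles \cite{abasheva}.
It then returns to $H^\ast(X;\mathbb Q)$ through the multiplicative splitting of Shen and Yin \cite{shenyin}.

We work with differential forms instead.
A form on $X$ that is fixed by the gluing maps is also a form on $X^\phi$.
Such forms make up a common subalgebra of the two de Rham algebras:
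\[\mathcal A(X)\supset\mathcal A\subset\mathcal A(X^\phi).\]
For torsion $\phi$, the gluing maps can be taken to be commuting automorphisms of finite order that are isotopic to the identity.
Averaging over them shows that both inclusions are quasi-isomorphisms, and this defines $\Phi$ (\S\ref{s:rings}).
It remains to find a holomorphic symplectic form and a K\"ahler form of integral class in $\mathcal A$ (\S\ref{s:lag}).

The tools are Cartan's formula, de Rham's theorem, the theorem of the square, the Hodge decomposition and Kodaira's embedding theorem.
The only fact about Lagrangian fibrations used for Theorem \ref{main} is that a general fiber is a Lagrangian abelian variety.

\subsection{Fibrations with \texorpdfstring{$C^\infty$}{Cinfty}-sections}
Bai also settled a case of Conjecture \ref{conj}.

\begin{theorem}[{cf.~\cite[Theorem 1.6]{bai}}]\label{sections}
Let $X\to B$ and its twist $X^\phi\to B$ be projective Lagrangian fibrations over a smooth base.
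If each has a $C^\infty$-section, then $X$ and $X^\phi$ are deformation-equivalent.
\end{theorem}

Our contribution here is smaller.
In \S\ref{s:sections} we keep Bai's strategy and change one step, replacing Kim's group scheme \cite{kim} and \'etale descent by a comparison of variations of Hodge structure.
This removes the assumption, made in \cite{bai}, that $\phi$ is torsion.

\subsection{Related work}
We use twists in the sense of Abasheva and Rogov \cite{AR,abasheva}.
For integral fibers, Sacc\`a \cite{sacca} compared the Hodge structures of a Lagrangian fibration and its relative compactified Albanese.
The use of cocycles of finite order comes from \cite[\S3]{abasheva}.
That paper also shows that a torsion twist is projective and irreducible hyper-K\"ahler, which we recover along the way.
The formula for the effect of a vertical flow on the symplectic form is from \cite[\S3.3]{AR}.

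Computing cohomology by invariant forms goes back to \'E.~Cartan and to Chevalley and Eilenberg \cite{CE}.
Averaging over actions that exist only locally appears in the work of Cheeger and Gromov \cite{CG}.
The closest precedent for \S\ref{ss:average} is the theorem of Hamilton, Karshon and Yoshida \cite[\S7]{HKY} that, on a compact manifold with a local torus action, every cohomology class has an invariant representative.
Lemma \ref{filtration} is a known consequence of the symplectic Lefschetz theorem; see \cite{fujiki,HM}.
Recovering a pure Hodge structure from its class in a Grothendieck group, as in \S\ref{ss:strata}, is familiar from motivic integration.

\section{Tate-Shafarevich twists and Hodge structures}
\subsection{Recollections on twists}\label{ss:rec}
By a \emph{fibration} we mean a holomorphic surjection $\pi:X\to B$ with connected fibers from a compact connected complex manifold, with $0<\dim B<\dim X$.
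We write $X_U=\pi^{-1}U$, and ``over $U$'' means ``on $X_U$''.
We fix an embedding $B\subset\mathbb P^M$.
Smooth functions on $B$ are by definition restrictions of smooth functions on $\mathbb P^M$, and we also regard them as functions on $X$.

A holomorphic vector field $v$ over $U$ is \emph{vertical} if it is tangent to the general fibers.
Its flow $\exp(tv)$ preserves every fiber, and exists for all $t$ because $\pi$ is proper.
Let $\Aut$ be the sheaf on $B$ of automorphisms that are locally of the form $\exp(v)$, and put $\Sha_{X/B}=H^1(B,\Aut)$.

\begin{definition}
Let $\phi=(\phi_{ij})$ be a $1$-cocycle in $\Aut$ on an open cover $\{U_i\}$.
The \emph{twist} $\pi^\phi:X^\phi\to B$ is obtained by gluing the $X_{U_i}$ along the $\phi_{ij}$.
It comes with biholomorphisms $e_i:X_{U_i}\to X^\phi_{U_i}$ over $U_i$ such that
\[e_i=e_j\circ\phi_{ij}\quad\text{over }U_{ij}=U_i\cap U_j.\]
\end{definition}
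Up to isomorphism over $B$, the twist depends only on the class of $\phi$.

\subsection{Stratifying the base}\label{ss:strata}
On each fiber, $\phi_{ij}$ is homotopic to the identity.
By proper base change, the maps $e_i^\ast$ therefore glue to isomorphisms of sheaves
\begin{equation}\label{psi}
\psi:R^q\pi^\phi_\ast\mathbb Z\to R^q\pi_\ast\mathbb Z.
\end{equation}

\begin{lemma}\label{stratum}
Suppose $X$ and $X^\phi$ are projective.
Every irreducible closed subvariety of $B$ has a dense Zariski open subset $S$ such that $H^k_c(X_S;\mathbb Q)\cong H^k_c(X^\phi_S;\mathbb Q)$ as mixed Hodge structures for all $k$.
\end{lemma}
\begin{proof}
Choose $S$ so that both families are flat over it and the sheaves in \eqref{psi} are locally constant on it.
By Grothendieck \cite{FGA}, $\operatorname{Isom}_S(X_S,X^\phi_S)$ is represented by a countable disjoint union of $S$-schemes of finite type.
The locus $I$ of isomorphisms that induce $\psi$ on cohomology is a union of connected components, since it is where two morphisms of local systems agree.
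By GAGA, the charts $e_i$ provide a point of $I$ above every complex point of $S$.
As $\mathbb C$ is uncountable, some irreducible component of $I$ dominates $S$.
Take a closed point of its generic fiber, pass to a Galois closure, and shrink $S$.
We obtain a finite \'etale Galois cover $T\to S$, of degree $d$ say, and an isomorphism $X_T\cong X^\phi_T$ over $T$ that induces $\psi$ on every fiber.

We now have finite \'etale maps $p:X_T\to X_S$ and $p':X_T\to X^\phi_S$.
Pullback by $p'$ followed by the trace of $p$ is a morphism $(\mathbf R\pi^\phi_\ast\mathbb Q)|_S\to(\mathbf R\pi_\ast\mathbb Q)|_S$.
It induces $d\cdot\psi$ on stalks, so it is an isomorphism.
Hence
\[p_\ast p'^\ast:H^k_c(X^\phi_S;\mathbb Q)\to H^k_c(X_S;\mathbb Q)\]
is bijective.
It is a morphism of mixed Hodge structures, because $p^\ast$ identifies $H^k_c(X_S;\mathbb Q)$ with the Galois invariants in $H^k_c(X_T;\mathbb Q)$, and $p^\ast p_\ast$ is the sum of the deck transformations.
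\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
By Noetherian induction, $B$ is a finite disjoint union of strata $S$ as in Lemma \ref{stratum}.
The group $H^k(X;\mathbb Q)$ is pure of weight $k$.
So the long exact sequences of compactly supported cohomology give
\[(-1)^k[H^k(X;\mathbb Q)]=\sum_S\sum_l(-1)^l[\operatorname{Gr}^W_kH^l_c(X_S;\mathbb Q)]\]
in the Grothendieck group of $\mathbb Q$-Hodge structures, and likewise for $X^\phi$.
Thus $H^k(X;\mathbb Q)$ and $H^k(X^\phi;\mathbb Q)$ have the same composition factors.
Both are polarizable, hence semisimple, so they are isomorphic.
\end{proof}

\section{Cohomology rings of torsion twists}\label{s:rings}
In this section $\pi:X\to B$ is any fibration whose general fiber is a complex torus.
Vertical vector fields commute on such a fiber, hence everywhere.
So $\Aut$ is a sheaf of abelian groups.
We fix $\phi\in\Sha_{X/B}$ and an integer $m\ge1$ with $m\phi=0$.

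\subsection{Cocycles of finite order}
\begin{lemma}\label{cocycle}
The class $\phi$ is represented by a cocycle on a finite cover $\{U_i\}$ with the following property.
For each pair $(i,j)$ there are an open set $W_{ij}\supset\overline{U_{ij}}$ and a vertical vector field $v_{ij}$ over $W_{ij}$ such that $\phi_{ij}=\exp(v_{ij})$ over $U_{ij}$ and $\exp(mv_{ij})=\operatorname{id}$ over $W_{ij}$.
\end{lemma}
\begin{proof}
Since $\exp(v)=\exp(v/m)^m$, the $m$-th power map of the sheaf $\Aut$ is surjective.
By the long exact sequence, $\phi$ comes from $H^1$ of its kernel.
So it is represented by a cocycle with $\phi_{ab}^m=\operatorname{id}$ on a finite cover $\{V_a\}$.

Choose an open cover $\{V'_a\}$ with $\overline{V'_a}\subset V_a$.
Each compact set $\overline{V'_a\cap V'_b}$ is covered by open subsets of $V_a\cap V_b$ over which $\phi_{ab}$ is an exponential.
By Lebesgue's covering lemma, any finite refinement of $\{V'_a\}$ by open sets of small enough diameter has the required property.
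\end{proof}

We fix these data, and also write $\phi_{ij}$ for $\exp(v_{ij})$ over all of $W_{ij}$.
Let $\mathcal A(-)$ denote the algebra of smooth complex-valued differential forms.

\begin{definition}
A form $\alpha\in\mathcal A(X)$ is \emph{invariant} if $\phi_{ij}^\ast\alpha=\alpha$ over $U_{ij}$ for all $i,j$.
The invariant forms make up a differential graded subalgebra $\mathcal A\subset\mathcal A(X)$.
\end{definition}

For $\alpha\in\mathcal A$ there is a unique form $\alpha^\phi$ on $X^\phi$ with $e_i^\ast\alpha^\phi=\alpha$ for all $i$.
The map $\alpha\mapsto\alpha^\phi$ embeds $\mathcal A$ in $\mathcal A(X^\phi)$ as a differential graded subalgebra.

\subsection{Averaging}\label{ss:average}
We first extend the gluing maps to diffeomorphisms of the whole of $X$.
Choose smooth real functions $\rho_{ij}$ on $B$ that are supported in $W_{ij}$ and equal to $1$ on $U_{ij}$.
For $t\in\mathbb R$, set
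\[g_{ij}^t(x)=\exp\bigl(t\rho_{ij}(b)v_{ij}\bigr)(x)\quad\text{if }b=\pi(x)\in W_{ij},\]
and $g_{ij}^t(x)=x$ otherwise.
These are smooth flows on $X$ that preserve every fiber.
They commute with one another, as one checks fiber by fiber, and $g_{ij}^1=\phi_{ij}$ over $U_{ij}$.
Define commuting operators on $\mathcal A(X)$, and their product, by
\[P_{ij}=\frac1m\sum_{k=0}^{m-1}(g_{ij}^k)^\ast,\qquad P=\prod_{i,j}P_{ij}.\]
Expanding the product gives $P=\frac1N\sum_{s=1}^N(f_s^1)^\ast$.
Here $N$ is a power of $m$, and $f_s^t$ runs through the flows $\prod_{i,j}g_{ij}^{tk_{ij}}$ with $0\le k_{ij}<m$.

\begin{proposition}\label{qiso}
Both $\mathcal A\to\mathcal A(X)$ and $\mathcal A\to\mathcal A(X^\phi)$ are quasi-isomorphisms.
The operator $P$ is a homotopy inverse to the first.
\end{proposition}
\begin{proof}
Over $U_{ij}$, the operator $P_{ij}$ is the average over the finite group generated by $\phi_{ij}$.
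Any factor of $P$ can be applied last, so $P$ takes values in $\mathcal A$.
Let $\xi_s$ be the vector field generating $f_s^t$.
Cartan's formula gives
\[P-\operatorname{id}=dh+hd,\qquad h\alpha=\frac1N\sum_s\int_0^1(f_s^t)^\ast(\iota_{\xi_s}\alpha)\,dt.\]
The flows $f_s^t$ preserve $X_{U_{ij}}$ and commute with $\phi_{ij}$ there, so $h(\mathcal A)\subset\mathcal A$.
Thus $P$ is a homotopy inverse to $\mathcal A\to\mathcal A(X)$.

Since they commute with the gluing maps, the flows $g_{ij}^t$ also act on $X^\phi$, where they still commute and $g_{ij}^m=\operatorname{id}$ over $U_{ij}$.
A form $\beta$ on $X^\phi$ comes from $\mathcal A$ exactly when $e_i^\ast\beta=e_j^\ast\beta$ over every $U_{ij}$.
As $e_i=g_{ij}^1\circ e_j$ there, this says that $g_{ij}^1$ fixes $\beta$ over $U_{ij}$.
So the preceding paragraph applies unchanged to $X^\phi$.
\end{proof}

We obtain an isomorphism of graded rings
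\[\Phi:H^\ast(X;\mathbb C)\to H^\ast(X^\phi;\mathbb C),\qquad[\alpha]\mapsto[\alpha^\phi]\quad(\alpha\in\mathcal A\text{ closed}).\]
For an arbitrary closed form $\alpha$ on $X$, we have $\Phi[\alpha]=[(P\alpha)^\phi]$.

\begin{proposition}\label{rational}
The isomorphism $\Phi$ commutes with integration and maps $H^\ast(X;\mathbb Q)$ onto $H^\ast(X^\phi;\mathbb Q)$.
\end{proposition}
\begin{proof}
The charts $e_i$ preserve orientations, so a partition of unity on $B$ subordinate to $\{U_i\}$ gives $\int_{X^\phi}\alpha^\phi=\int_X\alpha$ for $\alpha\in\mathcal A$.

The rational homology of $X^\phi$ is computed by the smooth singular simplices that lie over some $U_i$.
To such a simplex $c$, attach the rational chain
\[\tau(c)=\frac1N\sum_sf_s^1\circ e_i^{-1}\circ c\]
on $X$.
This does not depend on $i$.
Indeed, if $c$ lies over $U_{ij}$, then $e_j^{-1}\circ c=\phi_{ij}\circ e_i^{-1}\circ c$.
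These two simplices have the same image under $\frac1m\sum_k(g_{ij}^k)_\ast$, which is one of the commuting factors of $\frac1N\sum_s(f_s^1)_\ast$.
It follows that $\tau$ commutes with the boundary.
By construction,
\[\int_c(P\alpha)^\phi=\int_{\tau(c)}\alpha.\]
So if a closed form $\alpha$ has rational periods, then so does $(P\alpha)^\phi$.
Thus $\Phi$ maps $H^\ast(X;\mathbb Q)$ into $H^\ast(X^\phi;\mathbb Q)$, and the two spaces have the same dimension.
\end{proof}

\section{Lagrangian fibrations}\label{s:lag}
\subsection{Recollections on Lagrangian fibrations}
Following \cite{bai}, we call a compact K\"ahler manifold \emph{irreducible hyper-K\"ahler} if it has a holomorphic symplectic form and satisfies $b_1=0$ and $h^{2,0}=1$.
By \cite{schwald}, this agrees with the usual definition.
A \emph{Lagrangian fibration} is a fibration on such a manifold.
When the manifold is projective, Matsushita's theorem \cite{matsushita} says that a general fiber is an abelian variety and is Lagrangian.

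In this section $\pi:X\to B$ is a projective Lagrangian fibration, $\dim X=2n$, and $\sigma$ is a holomorphic symplectic form on $X$.
We assume $m\phi=0$ and keep the notation of \S\ref{s:rings}.
The following lemma reduces the comparison of Hodge structures to a statement about $\sigma$.

\begin{lemma}\label{filtration}
Let $Y$ be a compact K\"ahler manifold of dimension $2n$, and let $L$ be cup product with the class of a holomorphic symplectic form.
The Hodge filtration of $H^\ast(Y;\mathbb C)$ is given by
\[F^p=\sum_{j\ge0,\ n-p+2j\ge0}L^j\bigl(\ker L^{n-p+2j+1}\bigr).\]
\end{lemma}
\begin{proof}
By linear algebra, the $k$-th power of the symplectic form gives a bundle isomorphism $\Omega_Y^{n-k}\to\Omega_Y^{n+k}$.
So $L^k:H^{n-k,q}\to H^{n+k,q}$ is bijective.
Therefore $H^\ast(Y;\mathbb C)$ has a basis made of strings $x,Lx,\dots,L^kx$ with $x\in H^{n-k,\ast}$ and $L^{k+1}x=0$.

If a basis vector $L^ax$ lies in $F^p$, then $k\le n-p+2a$, so it lies in the summand with $j=a$.
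Conversely, $\ker L^{n-p+2j+1}$ is spanned by the basis vectors $L^ax$ with $k\le n-p+2j+a$.
For these, $L^{j+a}x\in H^{n-k+2j+2a,\ast}\subset F^p$.
\end{proof}

\subsection{Two invariant forms}
\begin{lemma}\label{sigma}
The form $\sigma$ is invariant.
\end{lemma}
\begin{proof}
By continuity, we may work over a dense open subset of $W_{ij}$ where $B$ is smooth and $\pi$ is a submersion with Lagrangian fibers.
There $\iota_{v_{ij}}\sigma$ is a section of $\pi^\ast\Omega^1_B$.
The fibers being compact and connected, it equals $\pi^\ast\beta$ for a holomorphic $1$-form $\beta$.
Cartan's formula gives $\exp(tv_{ij})^\ast\sigma=\sigma+t\pi^\ast d\beta$.
Taking $t=m$ shows that $\pi^\ast d\beta=0$.
\end{proof}

To find an invariant K\"ahler form, we start with an invariant divisor.

\begin{lemma}\label{divisor}
There is an ample divisor $D$ on $X$, not necessarily effective, such that $\phi_{ij}^\ast D=D$ over $W_{ij}$ for all $i,j$.
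\end{lemma}
\begin{proof}
Let $H$ be an ample divisor on $X$ and let $K=\mathbb C(B)$.
The geometric generic fiber $X_{\bar K}$ becomes an abelian variety once an origin is chosen.
Its translations $t_a$ of order dividing $m$ form a Galois-stable group $\Lambda\cong(\mathbb Z/m)^{2n}$.
Hence
\[H'=\sum_{a\in\Lambda}t_a^\ast H_{\bar K}\]
is a $\Lambda$-invariant divisor defined over $K$.
The theorem of the square \cite[\S6]{mumford} says that $a\mapsto[t_a^\ast H_{\bar K}-H_{\bar K}]$ is a homomorphism to $\operatorname{Pic}(X_{\bar K})$.
The elements of $\Lambda$ sum to zero, so $H'$ is linearly equivalent to $m^{2n}H$ over $\bar K$, and therefore over $K$ by Hilbert's Theorem 90.
We can thus choose $f\in\mathbb C(X)^\times$ such that the ample divisor
\[D=m^{2n}H+\operatorname{div}(f)\]
has generic fiber $H'$.

Spreading out, we get a dense Zariski open set $B^0\subset B$ such that, for $b\in B^0$, the fiber $X_b$ is an abelian variety not contained in $\operatorname{Supp}D$, and $D|_{X_b}$ is fixed by all translations of order dividing $m$.
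On these fibers $\phi_{ij}$ is such a translation.
So $\phi_{ij}^\ast D-D$ is supported on the nowhere dense analytic set $Z=\pi^{-1}(W_{ij}\setminus B^0)$.
The flow $\exp(tv_{ij})$ preserves $Z$, so by continuity in $t$ it preserves each irreducible component of $Z$.
Hence $\phi_{ij}^\ast D$ and $D$ also have the same multiplicity along every prime divisor in $Z$.
\end{proof}

\begin{lemma}\label{kahler}
There is an invariant K\"ahler form on $X$ with integral class.
\end{lemma}
\begin{proof}
Take $D$ as in Lemma \ref{divisor}.
Call a real function $u$ on the complement of $\operatorname{Supp}D$ a \emph{weight} if $u+\log|f|^2$ extends smoothly for every local meromorphic equation $f$ of $D$.
A weight is the same thing as a Hermitian metric on $\mathcal O(D)$, and $dd^cu=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial u$ extends to the Chern form of that metric.
Weights are stable under convex combinations with smooth coefficients, and under automorphisms that preserve $D$.
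Since $D$ is ample, there is a weight $u$ with $dd^cu>0$.

Cover $B$ by finitely many open sets $V$ so small that, for every $(i,j)$, either $V\subset W_{ij}$ or $V\cap U_{ij}=\emptyset$.
The $\phi_{ij}$ with $V\subset W_{ij}$ commute and have finite order, so they generate a finite group of automorphisms of $X_V$.
Let $u_V$ be the average of $u$ over this group.
It is a weight over $V$ with $dd^cu_V>0$, and every $\phi_{ij}$ fixes it over $V\cap U_{ij}$.
Take a smooth partition of unity $\{\lambda_V\}$ on $B$ subordinate to the cover, and put
\[u'=\sum_V\lambda_Vu_V=u+\sum_V\lambda_V(u_V-u).\]
Then $dd^cu'$ is an invariant $(1,1)$-form representing $c_1(D)$.

View $\pi$ as a holomorphic map to $\mathbb P^M$.
The functions $u_V-u$ are smooth, and the forms $d\lambda_V$, $d^c\lambda_V$, $dd^c\lambda_V$ are pulled back from $\mathbb P^M$.
So at every $x\in X$, the restriction of $dd^cu'$ to $\ker d\pi_x$ equals that of $\sum_V\lambda_V\,dd^cu_V$, which is positive.
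The pullback $\pi^\ast\omega_{\rm FS}$ of the Fubini-Study form, normalized to represent the hyperplane class, is invariant and semipositive.
It is positive on every vector outside $\ker d\pi_x$.
By compactness of the unit tangent bundle, $dd^cu'+C\pi^\ast\omega_{\rm FS}$ is positive for a large integer $C$.
\end{proof}

\subsection{The Hodge-Riemann form under twists}
\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{qiso} and \ref{rational}, $\Phi$ is an isomorphism of rational cohomology rings that commutes with integration.
Let $\omega$ be the form given by Lemma \ref{kahler}.
The charts $e_i$ are holomorphic, so $\omega^\phi$ is a K\"ahler form on $X^\phi$.
Its class $\Phi[\omega]$ is rational, and we may assume it is integral after replacing $\omega$ by a multiple.
By Kodaira's theorem, $X^\phi$ is projective and both classes are ample.

By Lemma \ref{sigma}, $\sigma^\phi$ is a holomorphic symplectic form on $X^\phi$ with class $\Phi[\sigma]$.
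Since $\Phi$ is multiplicative, Lemma \ref{filtration} shows that it matches the Hodge filtrations.
So it is an isomorphism of Hodge structures.
In particular $b_1(X^\phi)=0$ and $h^{2,0}(X^\phi)=1$, and $X^\phi$ is irreducible hyper-K\"ahler.

The gluing maps are holomorphic isometries for $\omega$.
So the Chern forms of this metric are invariant, and $\alpha\mapsto\alpha^\phi$ carries them to the Chern forms of $\omega^\phi$.
Finally,
\[\int_{X^\phi}[\omega^\phi]^k\smile\Phi\alpha\smile\Phi\beta=\int_{X^\phi}\Phi\bigl([\omega]^k\smile\alpha\smile\beta\bigr)=\int_X[\omega]^k\smile\alpha\smile\beta\]
for all $k\ge0$, so the Hodge-Riemann forms agree.
\end{proof}

\begin{remark}
To compare with \cite{bai}, note that $\alpha\mapsto(P\alpha)^\phi$ and the homotopy $h$ make sense over every open subset of $B$.
They give an isomorphism $\mathbf R\pi_\ast\mathbb C\to\mathbf R\pi^\phi_\ast\mathbb C$ which over $U_i$ is the one induced by $e_i$.
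Hence $\Phi$ respects the perverse filtrations, and it induces Bai's isomorphism on their graded pieces.
\end{remark}

\subsection{The Beauville-Bogomolov-Fujiki form}
The BBF form of an irreducible hyper-K\"ahler manifold $Y$ of dimension $2n$ is an indivisible integral form $q_Y$ on $H^2(Y;\mathbb Z)$.
It is positive on K\"ahler classes, and $\int\alpha^{2n}=C_Yq_Y(\alpha)^n$ for a constant $C_Y>0$ \cite{beauville,fujiki}.

\begin{proof}[Proof of Corollary \ref{bbf}]
Theorem \ref{main} gives $C_{X^\phi}q_{X^\phi}(\Phi\alpha)^n=C_Xq_X(\alpha)^n$.
The rational function $(q_{X^\phi}\circ\Phi)/q_X$ has constant $n$-th power, so it is a constant $\lambda$.
Evaluating at $[\omega]$ shows that $\lambda\in\mathbb Q_{>0}$.
\end{proof}

\begin{remark}
The chain map $\tau$ has coefficients in $\mathbb Z[1/m]$.
So, modulo torsion, $\Phi$ maps $H^\ast(X;\mathbb Z[1/m])$ into $H^\ast(X^\phi;\mathbb Z[1/m])$.
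This map is onto, since it preserves the unimodular Poincar\'e pairings.
In particular, $\lambda$ is a unit of $\mathbb Z[1/m]$.
\end{remark}

\section{Fibrations with \texorpdfstring{$C^\infty$}{Cinfty}-sections}\label{s:sections}
As in \cite[\S5]{bai}, the first step is to make the sections holomorphic.

\begin{theorem}[\cite{BDV,AR,abasheva}]\label{holsection}
Let $X\to B$ be a Lagrangian fibration with smooth base and a $C^\infty$-section.
Then it has a twist $X_1\to B$ with a holomorphic section, such that $X_1$ is projective, irreducible hyper-K\"ahler and deformation-equivalent to $X$.
\end{theorem}

Here $X_1$ is the degenerate twistor deformation constructed in \cite{BDV}.
It is a twist by \cite[Theorem A]{AR}, K\"ahler by \cite[Theorem A]{abasheva}, and projective by \cite[Lemma 5.17]{AR}.

\begin{proof}[Proof of Theorem \ref{sections}]
Apply Theorem \ref{holsection} to $X$ and to $X^\phi$, obtaining $X_1$ and $X_2$.
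Over a dense Zariski open set $B^0\subset B$, the sections make $X_1$ and $X_2$ into abelian schemes.
The maps \eqref{psi} are locally induced by biholomorphisms, so over $B^0$ they are isomorphisms of integral variations of Hodge structure.
Composing them along the chain of twists $X_1,X,X^\phi,X_2$, we see that the two abelian schemes have isomorphic variations in degree one.

By \cite[4.4.3]{deligne}, the functor sending an abelian scheme over a smooth complex variety to its integral variation of Hodge structure on $H_1$ is fully faithful.
So the two abelian schemes are algebraically isomorphic, and $X_1$ is birational to $X_2$.
Birational projective irreducible hyper-K\"ahler manifolds are deformation-equivalent \cite[Theorem 4.6]{huybrechts}, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{abasheva} A.~Abasheva, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations II}, arXiv:2407.09178.
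\bibitem{AR} A.~Abasheva and V.~Rogov, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, Math. Z. \textbf{311} (2025), Paper No.~4.
\bibitem{bai} D.~Z.~Bai, \emph{Topology of projective Tate-Shafarevich twists}, arXiv:2602.21554.
\bibitem{beauville} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.
\bibitem{BDV} F.~Bogomolov, R.~D\'eev and M.~Verbitsky, \emph{Sections of Lagrangian fibrations on holomorphically symplectic manifolds and degenerate twistorial deformations}, Adv. Math. \textbf{405} (2022); arXiv:2011.00469.
\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{Collapsing Riemannian manifolds while keeping their curvature bounded. I}, J. Differential Geom. \textbf{23} (1986), 309--346.
\bibitem{CE} C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.
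\bibitem{deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.
\bibitem{fujiki} A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987), 105--165.
\bibitem{FGA} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp.~221 (1961).
\bibitem{HKY} M.~Hamilton, Y.~Karshon and T.~Yoshida, \emph{Integral-integral affine geometry, geometric quantization, and Riemann-Roch}, arXiv:2411.10348.
\bibitem{huybrechts} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.
\bibitem{HM} D.~Huybrechts and M.~Mauri, \emph{Lagrangian fibrations}, Milan J. Math. \textbf{90} (2022), 459--483.
\bibitem{kim} Y.-J.~Kim, \emph{The N\'eron model of a higher-dimensional Lagrangian fibration}, arXiv:2410.21193.
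\bibitem{matsushita} D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology \textbf{38} (1999), 79--83; Addendum, Topology \textbf{40} (2001), 431--432.
\bibitem{mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem{sacca} G.~Sacc\`a, \emph{Compactifying Lagrangian fibrations}, preprint, 2024.
\bibitem{schwald} M.~Schwald, \emph{On the definition of irreducible holomorphic symplectic manifolds and their singular analogs}, Int. Math. Res. Not. (2022).
\bibitem{shenyin} J.~Shen and Q.~Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{171} (2022), 209--241.
\end{thebibliography}
\end{document}
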